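# Level Correlations of Noisy Quantum Maps at the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Andreev–Altshuler formula, including its oscillatory term, for an arbitrary quantum map composed with Haar-random noise inside phase-space cells. The diffusion operator is replaced by the classical transition matrix, which need only be mixing and may have complex resonances. The number of cells may grow as a power of the number $N$ of levels, and the result is uniform in frequency. We also find the first correction, a phase shift of order $1/N$. It is not fixed by the classical dynamics, and it breaks the relation between the smooth and oscillatory correlations. The proof rests on an exact identity connecting short times with the Heisenberg time in every ensemble of unitary matrices.

---

The levels of a chaotic system follow random matrix theory [1] only approximately. The deviations involve two time scales: the classical relaxation time, and the much longer Heisenberg time set by the level spacing. Slow relaxation enhances the spectral form factor at short times [2]. Andreev and Altshuler [3] discovered that it also reshapes the form factor near the Heisenberg time. For a disordered grain with broken time-reversal symmetry they found that the two-level correlator is the sum of

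$$
R_{\rm p}=-\frac1{2\pi^2s^2}-\frac{\partial_s^2\ln\mathcal D}{4\pi^2},\qquad
R_{\rm osc}=\frac{\cos2\pi s}{2\pi^2s^2}\,\mathcal D,\qquad
\mathcal D=\prod_j\Big(1+\frac{s^2}{\epsilon_j^2}\Big)^{-1}. \tag{1}
$$

Here $s\gg1$ is the frequency and $\epsilon_j$ are the nonzero diffusion eigenvalues, both in units of the level spacing. The correction at small $s$ had been found in Ref. [4]. Reference [3] conjectured that Eq. (1) holds for any chaotic system, with a suitable classical operator.

This operator was soon identified as the Perron–Frobenius operator [5]. Related formulas follow from periodic orbits [6,7], and Winer and Swingle [8] recently restated the conjecture for general Hamiltonian and Floquet systems. These derivations rely on uncontrolled saddle points, diagonal approximations or resummations. Zirnbauer [9] proposed making the problem well posed by adding noise that disappears in the classical limit, and argued for the universal term in that setting. Rigorous work has established the smooth term [10] and the universal local limit [11] for band matrices, and the ramp for certain many-body models [12]. We know of no published proof of the nonuniversal oscillatory term.

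In this Letter we prove the conjecture for noisy maps in the unitary class and determine the order at which it fails.

Let $V$ be any $N\times N$ unitary matrix. Divide $\mathbb C^N$ into orthogonal cells $E_1,\dots,E_n$, with projectors $\Pi_i$ and dimensions $N_i$. We study $U=hV$, where $h$ is Haar distributed on $H=\prod_iU(E_i)$. The classical dynamics is the Markov chain

$$
P_{ij}=N_i^{-1}\,{\rm Tr}(\Pi_jV\Pi_iV^\dagger), \tag{2}
$$

whose stationary weights are $N_j/N$. Our only assumption is that the cells are large and the chain mixes: for some $L$ and some positive integer $m\le L$,

$$
\ln N\le L\le N^{1/60},\qquad N_i\ge N/L,\qquad (P^m)_{ij}\ge \frac{N_j}{2N}\quad\text{for all }i,j. \tag{3}
$$

The form factor is $K(t)=\langle|{\rm Tr}\,U^t|^2\rangle$. The connected correlator of distinct eigenphases at separation $\theta=2\pi s/N$ is

$$
R(\theta)=N^{-2}\sum_{|t|\le T}[K(t)-N]e^{it\theta}-1 .
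$$

We take $T=\lfloor e^{\sqrt N}\rfloor$, so the resolution is far finer than the level spacing. Splitting the sum at half the Heisenberg time $N$ gives exactly $R=R_{\rm p}+R_{\rm osc}$, where

$$
\begin{aligned}
N^2R_{\rm p}&=-\frac1{2\sin^2(\theta/2)}+2\sum_{1\le t\le N/2}[K(t)-t]\cos t\theta,\\
N^2R_{\rm osc}&=\frac{\cos N\theta}{2\sin^2(\theta/2)}+2\sum_{N/2<t\le T}[K(t)-\min(t,N)]\cos t\theta .
\end{aligned}\tag{4}
$$

Let $\gamma_j$ be the eigenvalues of $P$ other than 1, and put $u_t={\rm Tr}P^t-1$. The spectral determinant is now

$$
\mathcal D(\theta)=\prod_j\left|\frac{1-\gamma_j}{1-\gamma_je^{i\theta}}\right|^2
=\exp\sum_{t\ge1}\frac{u_t}{t}(2\cos t\theta-2). \tag{5}
$$

**Our main result is the following.** There is an absolute constant $N_0$ such that, for all $N\ge N_0$, all $V$ and cells obeying (3), and all $0<\theta<2\pi$,

$$
N^2R_{\rm p}=-\frac1{2\sin^2(\theta/2)}-\partial_\theta^2\ln\mathcal D+\varepsilon_1, \tag{6a}
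$$

$$
N^2R_{\rm osc}=\frac{\mathcal D(\theta)}{2\sin^2(\theta/2)}\Big[\cos\big(N\theta+\varphi(\theta)\big)+\varepsilon_2\sin^2\frac\theta2\Big], \tag{6b}
$$

with $|\varepsilon_1|,|\varepsilon_2|\le L^{100}/N^2$. The phase shift is

$$
\varphi(\theta)=-8\sum_{t,t'\ge1}{\rm Re}\,\Gamma_{tt'}\,\sin\frac{t\theta}2\sin\frac{t'\theta}2\sin\frac{(t+t')\theta}2, \tag{7}
$$

where $\Gamma_{tt'}={\rm Tr}(G_tG_{t'})-{\rm Tr}(G^0_tG^0_{t'})$ and

$$
G_t=\sum_{i,j}\frac{(P^{t-1})_{ji}}{N_i}V^\dagger\Pi_jV\Pi_i,\qquad
G_t^0=\sum_j\frac{(P^t)_{jj}}{N_j}\Pi_j . \tag{8}
$$

It satisfies $\varphi=O(L^6/N)$.

The errors in (6) stay bounded as $\theta\to0$. Thus the sum of the two terms is valid below the level spacing as well, as anticipated in Ref. [3]. The error in (6b) is proportional to $\mathcal D$, so the formula holds even where the oscillations are exponentially weak.

In the time domain, for $N/2<t\le T$,

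$$
K(t)=\min(t,N)+\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{i(N-t)\theta}\,\frac{\mathcal De^{i\varphi}-1}{4\sin^2(\theta/2)}+O\Big(\frac{L^{100}}{N^2}\max\mathcal D\Big). \tag{9}
$$

A single real resonance $\gamma$, for example, rounds the corner at $t=N$ by $-\gamma^{|t-N|+1}/(1-\gamma^2)$ to leading order.

Any mixing chain with stationary weights $N_i/N$ and integer $N_iP_{ij}$ is realized by some $V$, for instance a permutation matrix. Three cases are of particular interest.

*A diffusive grain.* Let $P$ be a lazy random walk on a cubic array of cells in any dimension. The side of the array may be a small power of $N$. With $\gamma_j=e^{-2\pi\epsilon_j/N}$ and $s,\epsilon_j\ll N$, the factors of (5) become those of (1).

*A quantized mixing map.* Take a fixed partition of phase space. If $P$ tends to the classical transition matrix of that partition, then (3) holds for large $N$ with $L=\ln N$.

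*Vanishing noise.* Take a baker-type map coded by a finite mixing Markov chain with rational probabilities. Let the cells be the cylinder sets of length $r$, and let $V$ reproduce the classical transition probabilities between them. Then $m\le r+C$ and $N_i\ge N/C^r$, with $C$ depending on the map. So $r$ may be a small multiple of $\ln N$, and the cells shrink as a power of Planck's constant. Since ${\rm Tr}P^t$ is independent of $r$, we have $\det(1-zP)=\prod_p(1-z^{t_p}/\Lambda_p)$. The product runs over primitive periodic orbits with periods $t_p$ and expansion factors $\Lambda_p$. Equation (6) then contains the Ruelle zeta function of the noiseless map.

The phase $\varphi$ lies beyond Eq. (1). To see that it is not classical, take two equal cells. Let $V$ consist of $N/2$ blocks

$$
\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix},
$$

each joining one state of each cell. Denote the mean over blocks by a bar, and require $\overline{\cos2\vartheta}=0$. Then $P_{ij}=1/2$ and $\mathcal D=1$, so Eq. (1) predicts pure random matrix statistics.

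In this example all $G_t$ and $G_t^0$ equal $1/N$ except $G_1$, for which ${\rm Tr}\,G_1^2=2\,\overline{\cos^22\vartheta}/N$. Only $\Gamma_{11}=\overline{\cos4\vartheta}/N$ survives, and

$$
K(N\pm1)=\min(N\pm1,N)\mp\frac{\overline{\cos4\vartheta}}{N}+O\Big(\frac{\ln^{100}N}{N^2}\Big). \tag{10}
$$

Beam splitters ($\vartheta=\pi/4$) and an equal mixture of closed and open channels ($\vartheta=0,\pi/2$) have the same $P$. Their smooth parts agree within the error in (6a), but their corrections (10) have opposite signs.

We now prove Eqs. (6) and (9). We express both parts of $R$ through averaged characters of $U(N)$, bound the characters of high degree, compute those of low degree, and combine the results. Throughout, $C$ and $\kappa$ denote positive absolute constants, and $N$ is large.

Condition (3) implies $n\le L$ and, by Doeblin's argument, $\sum_j|(P^t)_{ij}-N_j/N|\le2^{1-\lfloor t/m\rfloor}$. Hence $G_t-1/N$ and $G^0_t-1/N$ have operator norm at most $4L^22^{-t/m}/N$. Since ${\rm Tr}\,G_t={\rm Tr}\,G_t^0$, subtracting $1/N$ from all these matrices leaves $\Gamma$ unchanged. Therefore

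$$
|u_t|\le4L\,2^{-t/m},\qquad |\Gamma_{tt'}|\le32L^4N^{-1}2^{-(t+t')/m}. \tag{11}
$$

**The first step** is an exact identity. Consider nonnegative integers with $p+q=p'+q'=k-1$ and $q+q'\le N-2$, and call $k$ the degree. Let $\chi$ be the character of $U(N)$ with highest weight

$$
(p+1,\underbrace{1,\dots,1}_{q},0,\dots,0,\underbrace{-1,\dots,-1}_{q'},-p'-1),
$$

and put $w=(-1)^{q+q'}\langle\chi(U)\rangle$. For every ensemble of unitary matrices and every $t\ge1$,

$$
K(t)=\min(t,N)+\sum_{k=t}w\;-\sum_{p-q'=t-N}w . \tag{12}
$$

To prove this, let $\mathcal V$ be the Vandermonde determinant of the eigenvalues, with rows labelled by the exponents $N-1,\dots,0$. The product $|{\rm Tr}\,U^t|^2\mathcal V$ is a sum over ordered pairs $(x,y)$ of rows. In each term the exponent of row $x$ is raised by $t$ and that of row $y$ is lowered by $t$.

The terms with $x=y$ give $N\mathcal V$. Those with $y=x+t$ exchange two rows and give $-\max(N-t,0)\mathcal V$. Every other term has two equal rows unless $x+t=N+p$ and $y-t=-1-p'$ with $p,p'\ge0$. In that case we reorder the rows and apply Weyl's character formula.

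- For $x>y$ we get $(-1)^{q+q'}\chi\mathcal V$ with $q=N-1-x$ and $q'=y$, so that $k=t$.
- For $x<y$ one more exchange is needed. We get $-(-1)^{q+q'}\chi\mathcal V$ with $q=N-1-y$ and $q'=x$, so that $t=N+p-q'$.

Each admissible quadruple obeying the respective condition occurs once, which proves (12). The extra exchange is the Weyl reflection behind the ratio formulas for Haar measure [13]. Hook expansions of $K(t)$ have been used for determinantal ensembles in Ref. [14].

Collect the averages in the polynomial

$$
\mathcal A(a,b,c,d)=1+(c-a)(d-b)\sum_{k\le T}w\,a^qb^{q'}c^pd^{p'} .
$$

With $z=e^{i\theta}$, Eqs. (4) and (12) give

$$
\begin{aligned}
N^2R_{\rm p}&=-\frac2{|1-z|^2}+2\,{\rm Re}\,z\,\partial_c\partial_d\mathcal A\big|_{a=c=z,\;b=d=1}+O(w_*),\\
N^2R_{\rm osc}&=\frac{2\,{\rm Re}\,z^N\mathcal A(1,z^{-1},z,1)}{|1-z|^2}+O(w_*),
\end{aligned}\tag{13}
$$

where $w_*=\sum_{N/2<k\le T}|w|$. Indeed, the last sum in (12) has $k<t<N+k$, and it has $k>q'\ge N/2$ when $t\le N/2$. So every term misplaced by the cutoffs at $N/2$ and $T$ has degree between $N/2$ and $T$.

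**The second step** is the bound, valid in every degree,

$$
|w|\le3(k+1)^{6L}\exp\big[-\kappa\min(k,N)/L^{11}\big]. \tag{14}
$$

Let $X$ and $Y$ be matrices of sizes $N\times(q+1)$ and $N\times(q'+1)$. Consider

$$
f_0=X_{11}^{\,p}\,\det X_{\rm top}\;\overline{Y_{N1}^{\,p'}\det Y_{\rm bot}},
$$

where the determinants use the first $q+1$ rows of $X$ and the last $q'+1$ rows of $Y$. Under $(X,Y^\dagger)\to(gX,Y^\dagger g^{-1})$, this polynomial is fixed by lower unitriangular $g$ and has the weight displayed above. Its translates therefore span an irreducible space $\mathcal E$, on which $f\mapsto f(UX,UY)$ has trace $\chi(U)$. Hence $\langle\chi\rangle={\rm Tr}\,\mathcal T$, where

$$
(\mathcal Tf)(X,Y)=\langle f(VhX,VhY)\rangle .
$$

The range of $\mathcal T$ consists of $H$-invariant polynomials. To count these, embed the hook $(p+1,1^q)$ in ${\rm Sym}^p\otimes\Lambda^{q+1}$. Under $H$ the latter splits into at most $(k+1)^{2n}$ products $\bigotimes_i({\rm Sym}^{p_i}E_i\otimes\Lambda^{q_i}E_i)$. By Pieri's rule, each product has at most $2^n$ irreducible parts. The same holds for the other hook, so there are at most $4^n(k+1)^{4n}\le(k+1)^{6L}$ independent invariants. It remains to bound the eigenvalues of $\mathcal T$.

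Let $\Omega$ be the set of pairs with $Y^\dagger X=0$ and unit Hilbert–Schmidt norms $\|X\|_2=\|Y\|_2=1$. Because $q+q'+2\le N$, the polynomial $f_0$ does not vanish identically on $\Omega$. By irreducibility, $\|f\|_\infty=\max_\Omega|f|$ is a norm on $\mathcal E$.

Let $\mathcal Tf=\lambda f$ with $\lambda\ne0$ and $f\neq0$. Then $f$ is $H$-invariant. By the first fundamental theorem of invariant theory [15], it is a homogeneous polynomial of degree $k$ in the matrices $\xi_i=Y^\dagger\Pi_iX$. On $\Omega$ define

$$
\Phi(X,Y)=\sum_i\|\xi_i\|_1\le1,
$$

where $\|\cdot\|_1$ is the trace norm.

Write the singular value decomposition $\xi_i=\sum_l\sigma_{il}\,y_{il}x_{il}^\dagger$, which has at most $N_i$ terms. Choose orthonormal vectors $e_{il}\in E_i$ and set

$$
\tilde X=\sum_{i,l}\sqrt{\sigma_{il}}\,e_{il}x_{il}^\dagger,\qquad
\tilde Y=\sum_{i,l}\sqrt{\sigma_{il}}\,e_{il}y_{il}^\dagger .
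$$

This pair has the same $\xi_i$, so $\tilde Y^\dagger\tilde X=0$. Also $\|\tilde X\|_2^2=\|\tilde Y\|_2^2=\Phi$. Homogeneity gives

$$
|f|\le\Phi^k\|f\|_\infty\quad\text{on }\Omega. \tag{15}
$$

In particular $\Phi=1$ at a maximum of $|f|$, and we may take the maximizing pair to be of the form $(\tilde X,\tilde Y)$.

Fix such a pair $(X,Y)$ and put $\Delta=XX^\dagger-YY^\dagger$. Write $A^{\rm d}=\sum_i\Pi_iA\Pi_i$ for the block-diagonal part of a matrix. By construction $\Delta^{\rm d}=0$, while $\|\Delta\|_1=2$ because $Y^\dagger X=0$. Some off-diagonal block therefore obeys $\|\Pi_i\Delta\Pi_{i'}\|_1\ge2/L^2$.

Applying $\mathcal T$ $m$ times and using (15), we get

$$
|\lambda|^m\le\langle\Phi(WX,WY)^k\rangle,\qquad W=Vh_m\cdots Vh_1, \tag{16}
$$

with independent $h_l$. By polar decomposition, $\Phi(WX,WY)$ is the fidelity $\|\sqrt\rho\sqrt{\rho'}\|_1$ of the density matrices $\rho=(WXX^\dagger W^\dagger)^{\rm d}$ and $\rho'=(WYY^\dagger W^\dagger)^{\rm d}$. The Fuchs–van de Graaf inequality [16] states that

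$$
\Phi^2\le1-\delta^2,\qquad \delta=\tfrac12\|\rho-\rho'\|_1=\tfrac12\|(W\Delta W^\dagger)^{\rm d}\|_1 . \tag{17}
$$

We show that $\delta$ is rarely small. Choose $Q=\Pi_{i'}Q\Pi_i$ of operator norm 1 with ${\rm Tr}(Q\Delta)=\|\Pi_i\Delta\Pi_{i'}\|_1$. Testing against the contraction $(WQW^\dagger)^{\rm d}$ gives

$$
2\delta\ge{\rm Re}\sum_j{\rm Tr}(A_jQA_j\Delta),\qquad A_j=W^\dagger\Pi_jW .
$$

Average first over $h_1$. Since $i\ne i'$, the independent phases of its blocks retain only $\Pi_{i'}A_j\Pi_{i'}$ to the left of $Q$ and $\Pi_iA_j\Pi_i$ to the right. These two factors average independently to $P'_{i'j}\Pi_{i'}$ and $P'_{ij}\Pi_i$, where $P'$ is the matrix (2) of $Wh_1^{-1}$. Thus

$$
\langle\delta\rangle\ge L^{-2}\sum_j\langle P'_{ij}P'_{i'j}\rangle . \tag{18}
$$

Averaging successively over $h_2,\dots,h_m$ shows that $\langle P'\rangle=P^m$, whose entries are at least $1/2L$.

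We now use concentration of measure [17]. Consider a real function of independent Haar unitaries, each of dimension at least $M$, with Lipschitz constant $A$ in the $\ell^2$ sum of Hilbert–Schmidt distances. It deviates from its mean by more than $x$ with probability at most $2\exp[-(M-2)x^2/24A^2]$. Both $\delta$ and the entries of $P'$ have $A\le2\sqrt m$, and $M\ge N/L$.

For fixed $j$, both factors in (18) therefore exceed $1/4L$ with probability at least $1/2$. This gives $\langle\delta\rangle\ge1/(32L^4)$. A second use of concentration gives $\delta\ge1/(64L^4)$, except with probability $2e^{-\kappa N/L^{10}}$. By (16) and (17),

$$
|\lambda|^m\le e^{-\kappa k/L^8}+2e^{-\kappa N/L^{10}} .
$$

Taking the $m$th root and multiplying by the number of invariants proves (14).

**The third step** computes $\mathcal A$ in degrees $k\le k_0=L^{13}$. For a series $G$, let $G_{[k]}$ be its part of degree $k$ in $(a,c)$ and degree $k$ in $(b,d)$. Let $|G_{[k]}|$ be the sum of the moduli of its coefficients. Put $\alpha_t=c^t-a^t$ and $\beta_t=d^t-b^t$.

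Koike's formula [18] concerns the character whose highest weight has positive part $\mu$ and negative part $\nu$, with at most $N$ rows in total. It expresses this character through skew Schur functions as $\sum_\zeta(-1)^{|\zeta|}s_{\mu/\zeta}(U)s_{\nu/\zeta'}(U^\dagger)$, where $\zeta'$ is the transposed partition.

Multiply the formula by the Schur functions $s_\mu$ and $s_\nu$ whose power sums are $\alpha_t$ and $\beta_t$. For nonempty partitions these vanish except on hooks, where they equal $(c-a)c^p(-a)^q$ and $(d-b)d^{p'}(-b)^{q'}$. Sum over $\mu,\nu$ using the Cauchy identities. The overall phase of $h$ removes the terms with $|\mu|\ne|\nu|$. In degrees up to $N/2$ we obtain

$$
\mathcal A=e^{-\sum_t\alpha_t\beta_t/t}\langle F\rangle,\qquad
F=\exp\sum_{t\ge1}\frac{\alpha_t{\rm Tr}\,U^t+\beta_t{\rm Tr}\,U^{-t}}t . \tag{19}
$$

The average is given by the Weingarten formula [19]. For basis indices $x_l,y_l$ in cell $i_l$ and $k<\min N_i$,

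$$
\Big\langle\prod_{l=1}^kh_{x_ly_l}\bar h_{x'_ly'_l}\Big\rangle
=\sum_{\tau,\eta\in S_k}{\rm Wg}(\eta)\prod_l\delta_{x_l,x'_{\tau(l)}}\delta_{y_l,y'_{\tau\eta(l)}},
$$

$$
\sum_\eta{\rm Wg}(\eta)\,\eta=\prod_{l=1}^k\Big[N_{i_l}+\sum_{l'<l}\delta_{i_{l'}i_l}\,(l'\,l)\Big]^{-1}. \tag{20}
$$

For a permutation $\sigma$, let $\alpha_\sigma$ be the product of $\alpha_t$ over its cycle lengths, and define $\beta_\sigma$ likewise. Then $F_{[k]}$ is a sum over $\sigma,\sigma'\in S_k$ of

$$
k!^{-2}\alpha_\sigma\beta_{\sigma'}\sum_{x,x'}\prod_lU_{x_lx_{\sigma(l)}}\bar U_{x'_lx'_{\sigma'(l)}} .
$$

Relabelling the primed slots removes $\tau$ and gives a factor $k!$. With $\omega=\sigma^{-1}\sigma'\eta$ and $B_l=V^\dagger\Pi_{i_l}V\Pi_{i_{\sigma(l)}}$, the sums over basis indices yield

$$
\langle F\rangle_{[k]}=\frac1{k!}\sum_{\sigma,\omega,\eta}\alpha_\sigma\beta_{\sigma\omega\eta^{-1}}
\sum_{i_1,\dots,i_k}{\rm Wg}(\eta)\prod_{\text{cycles of }\omega}{\rm Tr}(\cdots B_{\omega(l)}B_l). \tag{21}
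$$

Expand (20) in geometric series. Each term is $\prod_lN_{i_l}^{-1}$ times a product of $r$ transpositions $(l'\,l)$, each with weight $-\delta_{i_{l'}i_l}/N_{i_l}$. Assign the factor $1/N_{i_{\sigma(l)}}$ to $B_l$. A fixed point $l$ of $\omega$ then contributes $P_{i_{\sigma(l)}i_l}$. A cycle of $\omega$ of length $j$ contributes at most $(L/N)^{j-1}$ in modulus, because $B_l$ is a contraction of rank at most $N_{i_{\sigma(l)}}$.

Define the order of a term as $v=r+k-\#\{\text{cycles of }\omega\}$. Mark the slots that are moved by $\omega$ or occur in one of the $r$ transpositions. There are at most $2v$ marks.

An unmarked cycle of $\sigma$ of length $t$ is also a cycle of $\sigma'$, and it gives the separate factor $\alpha_t\beta_t{\rm Tr}P^t$. By the exponential formula, these cycles sum to $\exp\sum_t\alpha_t\beta_t{\rm Tr}P^t/t$. Define

$$
\mathcal A_0=\exp\sum_{t\ge1}\frac{u_t\alpha_t\beta_t}t,\qquad \mathcal B=\mathcal A/\mathcal A_0 . \tag{22}
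$$

By (19), for $k\le k_0$ the part $\mathcal B_{[k]}$ is the sum (21) restricted to terms in which every cycle of $\sigma$ is marked.

We bound the part of order $v$ as follows.

- There are at most $(v+1)(k^2/2)^v\le k^{2v}$ choices of $\omega$ and of the transpositions. The factor $1/k!$ cancels the number of choices of $\sigma$.
- The permutation $\sigma$ has at most $2v$ cycles and $\sigma'$ at most $3v$. So the coefficients of $\alpha_\sigma\beta_{\sigma'}$ have total modulus at most $2^{5v}$.
- The unmarked cell labels can be summed one at a time along the cycles of $\sigma$, each giving $\sum_jP_{ij}=1$. The marked labels give at most $L^{2v}$.
- The remaining weights are at most $(L/N)^v$.

Together these give

$$
|\mathcal B^{(v)}_{[k]}|\le(32k^2L^3/N)^v . \tag{23}
$$

Order zero is 1. Order one has a single transposition $(l\,l')$, which is either $\omega$ or $\eta$.

Suppose first that $l$ and $l'$ lie on two cycles of $\sigma$, of lengths $t$ and $t'$, which merge in $\sigma'$. The choice $\omega=(l\,l')$ gives ${\rm Tr}(G_tG_{t'})$, and $\eta=(l\,l')$ gives $-{\rm Tr}(G^0_tG^0_{t'})$.

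Suppose instead that they lie on one cycle, which splits into lengths $t$ and $t'$. The $\eta$ term is unchanged, and the $\omega$ term is

$$
\sum_{i,j,i',j'}\frac{(P^{t-1})_{ji'}(P^{t'-1})_{j'i}}{N_iN_{i'}}
{\rm Tr}(V^\dagger\Pi_jV\Pi_iV^\dagger\Pi_{j'}V\Pi_{i'})=\overline{{\rm Tr}(G_tG_{t'})} .
$$

In either case there are $\binom k2(k-2)!=k!/2$ configurations for each ordered pair $(t,t')$. Hence

$$
\mathcal B^{(1)}=\frac12\sum_{t,t'\ge1}\big(\Gamma_{tt'}\alpha_t\alpha_{t'}\beta_{t+t'}+\bar\Gamma_{tt'}\alpha_{t+t'}\beta_t\beta_{t'}\big). \tag{24}
$$

**The last step** combines the two ranges of degree. We use the submultiplicative norm $\|G\|_*=\sum_k(k+1)^2|G_{[k]}|$.

There are at most $k^2$ quadruples of degree $k$. So (14) gives $\|\mathcal A\|_*\le e^{CL\ln L}$, and the degrees above $k_0/2$ contribute at most $e^{-\kappa L^2}$ to this norm. For $k\le N$ this follows from $(k+1)^{6L+4}e^{-\kappa k/2L^{11}}\le e^{CL\ln L}$. For $N<k\le T$ it follows from $L\ln T\ll N/L^{11}$. In particular $w_*\le e^{-\kappa L^2}$.

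The series $\mathcal A_0^{\pm1}$ obey the same two bounds, because (11) gives

$$
\sum_k2^{k/2m}\big|(\mathcal A_0^{\pm1})_{[k]}\big|\le\exp\Big(16L\sum_{t\ge1}\frac{2^{-t/2m}}t\Big)\le(4L)^{16L}. \tag{25}
$$

Consequently the degrees above $k_0$ contribute at most $e^{-\kappa L^2}\le N^{-2}$ to $\|\mathcal B\|_*$. By (11), the same is true of $\mathcal B^{(1)}$. Summing (23) over $v\ge2$ and $k\le k_0$, we arrive at

$$
\mathcal A=\mathcal A_0\,(1+\mathcal B^{(1)}+\mathcal R),\qquad \|\mathcal R\|_*\le CL^{97}/N^2 . \tag{26}
$$

When $a=c$ or $b=d$, we have $\mathcal A=\mathcal A_0=1$ and $\mathcal B^{(1)}=0$. Thus $\mathcal R=(c-a)(d-b)\tilde{\mathcal R}$. The $k^2$ coefficients of the quotient of $\mathcal R_{[k]}$ are partial sums of the coefficients of $\mathcal R_{[k]}$. It follows that $|\tilde{\mathcal R}|\le\|\mathcal R\|_*$ when all four variables have modulus 1.

At $a=c=z$, $b=d=1$ the cubic terms (24) do not contribute to the mixed derivative, and

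$$
z\,\partial_c\partial_d\mathcal A=\sum_{t\ge1}tu_tz^t+O(L^{97}/N^2).
$$

With (5) and (13), this proves (6a).

At $(a,b,c,d)=(1,z^{-1},z,1)$ we have $\alpha_t\beta_t=2\cos t\theta-2$, so $\mathcal A_0=\mathcal D$. Both cubic products in (24) equal $-8i\sin\frac{t\theta}2\sin\frac{t'\theta}2\sin\frac{(t+t')\theta}2$, so $\mathcal B^{(1)}=i\varphi$. Equation (11) gives $|\varphi|\le CL^6/N$ and also $|\varphi|\le CL^7|1-z|/N$. Therefore

$$
\mathcal A(1,z^{-1},z,1)=\mathcal D\,\big[e^{i\varphi}+O(|1-z|^2L^{97}/N^2)\big]. \tag{27}
$$

By (25), $\mathcal D\ge(4L)^{-16L}$, so the term $w_*$ in (13) is absorbed in this relative error. This proves (6b). Finally, for $N/2<t\le T$ the first sum in (12) is at most $w_*$ in modulus. The last term of (12) is the coefficient of $z^t$ in $z^N[\mathcal A(1,z^{-1},z,1)-1]/|1-z|^2$. Inserting (27) proves (9) and completes the derivation.

We close with four remarks.

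1) Equations (12) and (13) hold for any ensemble. They are an exact form of the relation proposed in Ref. [3]: one function $\mathcal A$ controls both the smooth and the oscillatory part whenever $w_*$ is small. Equation (1) is the case $\mathcal A=\mathcal A_0$, in which low traces are Gaussian. Each $w$ enters (12) once with each sign, which accounts term by term for the sum rule of Ref. [8].

2) By (19) and (24), $tt'(t+t')\Gamma_{tt'}$ is the leading part of $\langle{\rm Tr}\,U^t\,{\rm Tr}\,U^{t'}\,{\rm Tr}\,U^{-t-t'}\rangle$. A three-point correlation at short times thus appears in the two-point function at the Heisenberg time. The two-point relation of Ref. [3] holds at leading order and, as Eq. (10) shows, fails in general at order $1/N$.

3) References [5] and [6] give different weights to repeated periodic orbits, a discrepancy discussed in Ref. [9]. For the present ensembles Eq. (6) selects the weights of Ref. [5], even when the cells shrink to points. This does not decide the question for maps without noise.

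4) The exponents in (3) and (6) have not been optimized. We have not treated individual noiseless maps, parametric correlations, or the orthogonal and symplectic classes. The last of these would require versions of (12) and (14) for the corresponding symmetric spaces.
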